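\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{Products with Ginibre matrices and polynomial ensembles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars and Stivigny proved that if the squared singular values of a random matrix form a polynomial ensemble, then they still do after multiplication by a complex Ginibre matrix. We give a short proof by moments. In the basis of Schur polynomials, averaging over the Ginibre matrix is triangular by Gram--Schmidt and symmetric by an exchange of two Gaussian matrices. It is therefore diagonal, and the theorem follows. No group integral, matrix Jacobian, interlacing density or representation theory is used. The same argument covers multiplication by a truncated unitary matrix.
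\end{abstract}

\section{Introduction}

\subsection{Products of Ginibre matrices and polynomial ensembles}

Write $\Delta(x)=\prod_{j<k}(x_k-x_j)$. A \textbf{polynomial ensemble} is a probability density of the form
\begin{equation}\label{eq:pe}
 \frac1{Z}\,\Delta(x)\det\left[f_{k-1}(x_j)\right]_{j,k=1}^n .
\end{equation}
Akemann, Kieburg and Wei \cite{AKW} and Akemann, Ipsen and Kieburg \cite{AIK} found that the squared singular values of a product of complex Ginibre matrices have such a density. Kuijlaars and Stivigny \cite[Theorem 2.1]{KS} explained this one factor at a time: each Ginibre factor preserves the form \eqref{eq:pe} and replaces every $f_k$ by its Mellin convolution with a Gamma weight. Our aim is a simpler proof of their theorem, which is Theorem~\ref{thm:main} below.

\subsection{Earlier proofs}

The proof in \cite{KS} first treats the product with a fixed matrix, as in \cite{AIK,BBP}. It uses two matrix Jacobians and the Harish-Chandra/Itzykson--Zuber (HCIZ) integral, and ends with Andr\'eief's identity. The difficulty lies in the HCIZ formula, which is quoted.

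Later proofs replace that formula by other tools. Kieburg and K\"osters \cite{KK} use the spherical transform and the Gelfand--Naimark formula. The theorem is also a limit of its analogue for truncated unitary matrices, which is proved by matrix integrals in \cite{KKS} and from Baryshnikov's density for the eigenvalues of a submatrix in \cite{Kui}. Forrester, Ipsen and Liu \cite[Appendix A]{FIL} give three proofs of a Hermitian extension. The first of these is the most elementary earlier proof that we know. It adds rank-one matrices one at a time, so it needs the joint density of the new eigenvalues after each step, and an induction in which the old, interlacing eigenvalues are integrated out.

\subsection{A proof by moments}

We never change variables from matrix entries to eigenvalues, and there is no induction on size or rank. We compute the averages of the Schur polynomials and compare them with a product of Gamma integrals. Apart from linear algebra and basic measure theory, the only input is Cauchy's identity.

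The Schur averages (Lemma~\ref{lem:schur}) are classical. They are usually derived from zonal polynomials or group characters; see \cite{James,HSS} and, recently, \cite[Lemma 5.7]{LJ}. The closest earlier work is Takemura's monograph \cite{Tak}, and both ingredients of our proof of the lemma come from there. Takemura constructs zonal polynomials as eigenvectors of a triangular Wishart averaging operator, develops their integral identities, and in Chapter~5 identifies the complex ones with Schur polynomials through a Gaussian generating function. We apply the triangularity and the generating function directly to one matrix of coefficients, so that this theory is not needed. Diagonalizing an operator by triangularity and a symmetric Cauchy kernel is also familiar from \cite[Chapter VI]{Mac}. Symmetric functions were applied to the singular values of products with truncated Haar matrices by Ahn and Strahov \cite{AS}. What we contribute is the short, self-contained route from these ideas to Theorem~\ref{thm:main}.

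The proof is in Section~\ref{sec:main}. Section~\ref{sec:cor} gives two by-products. The appendix checks that the hypothesis of the theorem already makes the $f_k$ integrable.

\section{Transformation of Polynomial Ensembles}\label{sec:main}

A complex Ginibre matrix has density proportional to $e^{-\Tr G^*G}$. Its columns are independent standard complex Gaussian vectors. Joint densities of squared singular values refer to the values listed in uniformly random order.

\begin{theorem}[Kuijlaars and Stivigny]\label{thm:main}
Fix integers $l\ge n\ge1$ and $\nu\ge0$. Let $G$ and $X$ be independent, where $G$ is an $(n+\nu)\times l$ complex Ginibre matrix and $X$ is an $l\times n$ random matrix whose squared singular values have the density \eqref{eq:pe} on $[0,\infty)^n$. Then the squared singular values of $GX$ have the density
\begin{equation}\label{eq:out}
 \frac1{CZ}\,\Delta(y)\det\left[g_{k-1}(y_j)\right]_{j,k=1}^n,
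 \qquad
 g_k(y)=\int_0^\infty u^\nu e^{-u}f_k\left(\frac yu\right)\frac{du}{u},
\end{equation}
on $[0,\infty)^n$, where $C=\prod_{k=1}^n(n+\nu-k)!$.
\end{theorem}

We recall the Schur polynomials \cite[Chapter I, \S\S2--4]{Mac}. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ of size $|\lambda|=\sum_k\lambda_k$, put
\begin{equation}\label{eq:schur}
 s_\lambda(x)=\frac{\det\big[x_j^{\lambda_k+n-k}\big]_{j,k=1}^n}{\det\big[x_j^{n-k}\big]_{j,k=1}^n}.
\end{equation}
The denominator is $\pm\Delta(x)$. Order monomials and partitions lexicographically. Then $s_\lambda$ is homogeneous with leading term $x^\lambda=\prod_k x_k^{\lambda_k}$, so the $s_\lambda$ are a basis of the symmetric polynomials. Expanding the entries of Cauchy's determinant $\det[(1-t_iy_j)^{-1}]$ in geometric series gives Cauchy's identity
\begin{equation}\label{eq:cauchy}
 \prod_{i,j=1}^n\frac1{1-t_iy_j}=\sum_\lambda s_\lambda(t)s_\lambda(y),\qquad \text{all } |t_iy_j|<1 .
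\end{equation}

Put $m=n+\nu$, and let $v_1,\dots,v_n$ be independent standard complex Gaussian vectors in $\mathbb C^m$. In the next two lemmas $x\in(0,\infty)^n$ is non-random, and $y=(y_1,\dots,y_n)$ denotes the squared singular values of
\begin{equation}\label{eq:model}
 \begin{pmatrix}\sqrt{x_1}\,v_1&\cdots&\sqrt{x_n}\,v_n\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:schur}
For every partition $\lambda$,
\begin{equation}\label{eq:eigen}
 \E\,s_\lambda(y)=s_\lambda(x)\prod_{k=1}^n\frac{(m-k+\lambda_k)!}{(m-k)!}.
\end{equation}
\end{lemma}

\begin{proof}
The elementary symmetric polynomial $e_k(y)$ is the sum of the principal $k\times k$ minors of the Gram matrix of \eqref{eq:model}:
\begin{equation}\label{eq:minors}
 e_k(y)=\sum_{|I|=k}\det\left[v_i^*v_j\right]_{i,j\in I}\,\prod_{i\in I}x_i .
\end{equation}
Hence $s_\lambda(y)$ is a homogeneous polynomial of degree $|\lambda|$ in $x$, whose coefficients are polynomials in Gaussian variables. Its expectation is symmetric in $x$, because the $v_j$ are exchangeable. So there are constants $M_{\lambda\mu}$ with
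\[
 \E\,s_\lambda(y)=\sum_{|\mu|=|\lambda|}M_{\lambda\mu}\,s_\mu(x).
\]

\emph{$M$ is triangular.} Let $r_k$ be the squared distance from $v_k$ to the span of $v_1,\dots,v_{k-1}$. By Gram--Schmidt, the leading term in $x$ of \eqref{eq:minors} is $(r_1x_1)\cdots(r_kx_k)$. The products $b_\lambda=\prod_k e_k^{\lambda_k-\lambda_{k+1}}$, with $\lambda_{n+1}=0$, have the same leading terms as the $s_\lambda$. Thus $s_\lambda$ is $b_\lambda$ plus a linear combination of the $b_\mu$ with $\mu<\lambda$. Since $b_\mu(y)$ has leading term $r^\mu x^\mu$ in $x$, we get
\[
 s_\lambda(y)=r^\lambda x^\lambda+\text{lower monomials in }x .
\]
Therefore $M_{\lambda\mu}=0$ for $\mu>\lambda$, and $M_{\lambda\lambda}=\E\,r^\lambda$. Given $v_1,\dots,v_{k-1}$, the variable $r_k$ is the squared length of a standard complex Gaussian vector of dimension $m-k+1$. So the $r_k$ are independent Gamma variables of shape $m-k+1$, and $\E\,r^\lambda$ is the product in \eqref{eq:eigen}.

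\emph{$M$ is symmetric.} Let $(h_1,\dots,h_n)$ be an independent copy of $(v_1,\dots,v_n)$. The matrix $B=\sum_jx_jv_jv_j^*$ has eigenvalues $y_1,\dots,y_n$ and $\nu$ zeros. For fixed $v_1,\dots,v_n$ and small $t$, Gaussian integration in an eigenbasis of $B$ and \eqref{eq:cauchy} give
\[
 \E_h\exp\Big(\sum_{i=1}^n t_i\,h_i^*Bh_i\Big)=\prod_{i,j=1}^n\frac1{1-t_iy_j}=\sum_\lambda s_\lambda(t)s_\lambda(y).
\]
Take the terms of degree $d$ in $t$, and then average over the $v_j$:
\begin{equation}\label{eq:swap}
 \frac1{d!}\,\E\Big(\sum_{i,j=1}^n t_ix_j\,|h_i^*v_j|^2\Big)^d=\sum_{|\lambda|=|\mu|=d}M_{\lambda\mu}\,s_\lambda(t)s_\mu(x).
\end{equation}
Exchanging the $h$'s with the $v$'s shows that the left side is unchanged when $t$ and $x$ are exchanged. Hence $M_{\lambda\mu}=M_{\mu\lambda}$.

A symmetric triangular matrix is diagonal, which proves \eqref{eq:eigen}.
\end{proof}

The eigenvalues in \eqref{eq:eigen} are products of moments of the single weight $w(u)=u^\nu e^{-u}$. This identifies the law of $y$. We write $ux=(u_1x_1,\dots,u_nx_n)$.

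\begin{lemma}\label{lem:key}
For every bounded measurable symmetric function $\varphi$ on $[0,\infty)^n$,
\begin{equation}\label{eq:key}
 C\,\Delta(x)\,\E\,\varphi(y)=\int_{(0,\infty)^n}\Delta(ux)\,\varphi(ux)\prod_{j=1}^n w(u_j)\,du .
\end{equation}
\end{lemma}

\begin{proof}
First take $\varphi=s_\lambda$. By \eqref{eq:schur}, every monomial of $\Delta s_\lambda$ has the exponents $\lambda_k+n-k$ in some order. The integral therefore multiplies each monomial by the same number $\prod_k(m-k+\lambda_k)!$, and \eqref{eq:key} reduces to \eqref{eq:eigen}. By linearity, \eqref{eq:key} holds for all symmetric polynomials.

The difference of the two sides of \eqref{eq:key} is $\int\varphi\,d\sigma$ for a finite signed measure $\sigma$ on $[0,\infty)^n$. After symmetrizing $\sigma$, which does not affect symmetric $\varphi$, all its moments vanish. Since $\sum_jy_j=\sum_jx_j\|v_j\|^2$, the function $e^{\varepsilon(y_1+\dots+y_n)}$ is $|\sigma|$-integrable when $\varepsilon\max_jx_j<1$. So the Fourier transform of $\sigma$ is analytic near $\mathbb R^n$, with zero Taylor series at the origin. Hence $\sigma=0$.
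\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on $X$ and write $X=U\operatorname{diag}(\sqrt{x_1},\dots,\sqrt{x_n})V$, where $U$ is $l\times n$ with $U^*U=I$ and $V$ is unitary. Then $GU$ is an $m\times n$ Ginibre matrix, so the squared singular values $y$ of $GX$ are distributed as those of \eqref{eq:model}.

Let $\varphi$ be bounded, measurable and symmetric, with bounded support. We average $\E[\varphi(y)\mid X]$ over \eqref{eq:pe}, use \eqref{eq:key}, and substitute $x_j=y_j/u_j$:
\begin{align*}
 CZ\,\E\,\varphi(y)
 &=\iint\Delta(ux)\,\varphi(ux)\det\left[f_{k-1}(x_j)\right]\prod_{j=1}^n w(u_j)\,du\,dx\\
 &=\int\varphi(y)\,\Delta(y)\left(\int\det\left[\frac{w(u_j)}{u_j}f_{k-1}\Big(\frac{y_j}{u_j}\Big)\right]du\right)dy .
\end{align*}
Fubini's theorem applies because $\Delta\varphi$ is bounded, while $w$ and the $f_k$ are integrable (Lemma~\ref{lem:int}). Row $j$ of the last determinant involves only the integration variable $u_j$. Integrating row by row gives $\det[g_{k-1}(y_j)]$, which proves \eqref{eq:out}.
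\end{proof}

\begin{remark}
As in \cite{KS}, the law of $X$ need not have any unitary invariance. The integral defining $g_k(y)$ converges absolutely for every $y>0$: it equals $\int_0^\infty x^{-1}w(y/x)f_k(x)\,dx$, and $x^{-1}w(y/x)$ is bounded in $x$.
\end{remark}

\section{Corollaries}\label{sec:cor}

\subsection{$X$ is a fixed matrix}

The density that \cite[Lemma 2.2]{KS} obtains from the HCIZ integral follows at once from Lemma~\ref{lem:key}.

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:main}, and let $X$ be a non-random $l\times n$ matrix with distinct positive squared singular values $x_1,\dots,x_n$. Then the squared singular values of $GX$ have the density
\[
 \frac1{n!\,C}\,\frac{\Delta(y)}{\Delta(x)}\det\left[\frac{y_j^\nu}{x_k^{\nu+1}}\,e^{-y_j/x_k}\right]_{j,k=1}^n .
\]
\end{corollary}

\begin{proof}
Substitute $u_j=y_j/x_j$ in \eqref{eq:key} and average the integrand over the permutations of $y_1,\dots,y_n$.
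\end{proof}

\subsection{$G$ is replaced by a truncated unitary matrix}

Small changes to the proof give the following result of \cite{KKS,Kui}.

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:main}, let $m=n+\nu$ and $N\ge\max(l,m+1)$, and let $T$ be the upper left $m\times l$ block of an independent Haar unitary matrix of size $N$. Then the squared singular values of $TX$ have a density proportional to $\Delta(y)\det[g_{k-1}(y_j)]_{j,k=1}^n$, where
\[
 g_k(y)=\int_0^1u^\nu(1-u)^{N-m-1}f_k\left(\frac yu\right)\frac{du}{u}.
\]
\end{corollary}

\begin{proof}
By invariance of Haar measure, we may take the $v_j$ in \eqref{eq:model} to be the columns of the upper left $m\times n$ block $A$ of a Haar unitary matrix. They are bounded and exchangeable. We keep the $h_i$ Gaussian and collect them in a matrix $H$. Two points in the proof of Lemma~\ref{lem:schur} need to be checked.

First, the law of $H^*A$ is invariant under left and right multiplication by unitary matrices. It is thus the law of $U_1\Sigma U_2$, with independent factors, $\Sigma$ real diagonal and $U_1,U_2$ Haar distributed. So $H^*A$ and its adjoint have the same law, and \eqref{eq:swap} is again symmetric in $t$ and $x$.

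Second, let $QR$ be the Gram--Schmidt factorization of an $N\times n$ Ginibre matrix. Then $Q$ is independent of $R$, and we may take $A$ to be the top $m$ rows of $Q$. The Ginibre matrices $AR$ and $QR$ have squared Gram--Schmidt distances $r_kR_{kk}^2$ and $R_{kk}^2$, respectively. By independence,
\[
 \E\,r^\lambda=\prod_{k=1}^n\frac{(m-k+\lambda_k)!}{(m-k)!}\,\frac{(N-k)!}{(N-k+\lambda_k)!}.
\]
Up to a factor independent of $\lambda$, this is $\prod_k\int_0^1u^{\lambda_k+n-k}w(u)\,du$, where now $w(u)=u^\nu(1-u)^{N-m-1}$ on $(0,1)$ and $w=0$ elsewhere. The proofs of Lemma~\ref{lem:key} and Theorem~\ref{thm:main} then apply with this $w$ and another constant $C$.
\end{proof}

\appendix
\section{Integrability of the Functions $f_k$}

It is customary to assume that the real measurable functions $f_k$ in \eqref{eq:pe} are integrable. The statement in \cite{KS} does not, so we check that this is automatic.

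\begin{lemma}\label{lem:int}
If \eqref{eq:pe} is a probability density on $[0,\infty)^n$, then every $f_k$ is integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
Put $F(x)=\det[f_{k-1}(x_j)]$. By Fubini's theorem, there is a set of positive measure of points $a$ such that $F(a)\ne0$ and $\Delta F$ is integrable along each of the $n$ coordinate lines through $a$. Such a point has distinct coordinates. Let $F_i(u)$ be $F(a)$ with $a_i$ replaced by $u$. Then $F_i(u)\prod_{j\ne i}(u-a_j)$ is integrable, so $F_i$ is integrable outside any neighbourhood of $\{a_1,\dots,a_n\}$. The same holds for $f_k$, since Cramer's rule gives $f_k(u)=F(a)^{-1}\sum_if_k(a_i)F_i(u)$. Repeating this with a second such point, none of whose coordinates lies in $\{a_1,\dots,a_n\}$, covers the whole half-line.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Ahn and E. Strahov, Product matrix processes with symplectic and orthogonal invariance via symmetric functions, arXiv:2007.11979.

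\bibitem{AIK} G. Akemann, J. R. Ipsen and M. Kieburg, Products of rectangular random matrices: singular values and progressive scattering, Phys. Rev. E 88 (2013), 052118.

\bibitem{AKW} G. Akemann, M. Kieburg and L. Wei, Singular value correlation functions for products of Wishart random matrices, J. Phys. A 46 (2013), 275205.

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, Ann. Probab. 33 (2005), 1643--1697.

\bibitem{FIL} P. J. Forrester, J. R. Ipsen and D.-Z. Liu, Matrix product ensembles of Hermite type and the hyperbolic Harish-Chandra--Itzykson--Zuber integral, arXiv:1702.07100.

\bibitem{HSS} P. J. Hanlon, R. P. Stanley and J. R. Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices, Contemp. Math. 138 (1992), 151--174.

\bibitem{James} A. T. James, Distributions of matrix variates and latent roots derived from normal samples, Ann. Math. Statist. 35 (1964), 475--501.

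\bibitem{KK} M. Kieburg and H. K\"osters, Products of random matrices from polynomial ensembles, arXiv:1601.03724.

\bibitem{KKS} M. Kieburg, A. B. J. Kuijlaars and D. Stivigny, Singular value statistics of matrix products with truncated unitary matrices, arXiv:1501.03910.

\bibitem{Kui} A. B. J. Kuijlaars, Transformations of polynomial ensembles, arXiv:1501.05506.

\bibitem{KS} A. B. J. Kuijlaars and D. Stivigny, Singular values of products of random matrices and polynomial ensembles, arXiv:1404.5802.

\bibitem{LJ} G. J. Lee and S. Jo, Fidelity estimation to a known quantum state is nearly quadratic in the smaller rank, arXiv:2608.01770.

\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{Tak} A. Takemura, Zonal Polynomials, IMS Lecture Notes--Monograph Series 4, Institute of Mathematical Statistics, Hayward, 1984.

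\end{thebibliography}

\end{document}
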